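\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Pb}{(\mathscr{P}_{\lambda,\mu})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[High multiplicity of clines in any dimension]{High multiplicity and sharp thresholds for an indefinite genetic model in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\Delta u+b\cdot\nabla u+\bigl(\lambda a^+(x)-\mu a^-(x)\bigr)g(u)=0
\]
on a compact habitat of any dimension, under no-flux or periodic conditions. The function $g$ is continuous, positive in $(0,1)$, zero at $0$ and $1$, and superlinear at $0$. If $a$ has $m$ separated patches of positivity, we obtain $3^m-1$ non-constant positive solutions for all $\lambda>\lambda^*$ and $\mu>\mu^*(\lambda)$. This extends a one-dimensional theorem of Boscaggin, Feltrin and Sovrano.

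For regular weights we show that the result is sharp in three respects. The constant $\lambda^*$ is the largest Dirichlet threshold of the patches, and it cannot be lowered. If $g(u)\sim u^p$ at zero, the threshold in $\mu$ for the occurrence of all patterns is $(\kappa+o(1))\lambda$, where $\kappa$ is determined by a boundary blow-up problem. For step weights on a circle and $g(u)=u^p(1-u)$, there are exactly $3^m-1$ solutions when $\mu$ is large. We also construct entire solutions coded by three symbols on a lattice.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper is about the number of non-constant solutions of
\[
Lu=\bigl(\lambda a^+(x)-\mu a^-(x)\bigr)g(u)\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }\partial M,\qquad 0\le u\le1.
\leqno{\Pb}
\]
Here $M$ is a compact connected smooth Riemannian manifold of dimension $N\ge1$, whose boundary may be empty, and $Lu=-\Delta u-b\cdot\nabla u$ with $b$ a smooth vector field. The parameters $\lambda,\mu$ are positive and the weight $a$ changes sign. The function $g\colon[0,1]\to\mathbb R$ is continuous, and we always assume
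\[
g(0)=g(1)=0,\qquad g>0\ \text{ in }(0,1),
\leqno{(g_*)}
\]
\[
\lim_{u\to0^+}g(u)/u=0.
\leqno{(g_0)}
\]
If $M$ is a circle, $\Pb$ is the periodic problem for a second-order ODE. If $M$ is the closure of a smooth bounded domain of $\mathbb R^N$, a suitable metric turns $L$ into any anisotropic migration operator with smooth coefficients, under the conormal condition.

In population genetics $u$ is the frequency of an allele that is favoured where $a>0$. The choice $g(u)=u^2(1-u)$ describes a recessive allele, and slow migration corresponds to $\lambda=\mu$ large. Non-constant solutions are called \emph{clines}. For $L=-\Delta$ and $\int a<0$, Lou, Ni and Su \cite{LNS} found two clines under slow migration; see also \cite{NNS}, and \cite{Ra} for the Dirichlet problem. Further one-dimensional examples of multiplicity are due to Nakashima \cite{Na}.

Counts that grow with the number $m$ of favourable regions are known for $N=1$. Feltrin and Sovrano \cite{FS} obtained eight solutions for $m=2$. Boscaggin, Feltrin and Sovrano \cite[Theorem~1.2]{BFS}, building on \cite{BFZ,FZ}, obtained $3^m-1$ periodic solutions for $\lambda$ large and $\mu>\mu^*(\lambda)$, under the extra condition
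\[
\limsup_{u\to1^-}g(u)/(1-u)<+\infty.
\leqno{(g_1)}
\]
To our knowledge this is the best available result. Its proof is one-dimensional, it does not identify the range of $\lambda$, and it produces a $\mu^*(\lambda)$ that grows at least exponentially. In particular it gives no such count in the regime $\lambda=\mu\to\infty$. For the related subcritical power problem, $2^m-1$ solutions were found in higher dimension in \cite{BGH}, and an exact one-dimensional count is given in \cite{FT}.

We now state our hypothesis on the weight. All topological notions are relative to $M$.
\begin{itemize}
\item[$(a_*)$] \emph{There are connected open sets $D_1,\dots,D_m$ (the patches), $m\ge1$, with pairwise disjoint closures, such that $D:=\bigcup_iD_i$ is not dense, $a\ge0$ and $a\not\equiv0$ on each $D_i$, and $a\le0$ outside $D$. Moreover, one of the following holds:
\begin{itemize}
\item[(A)] $a\in L^\infty(M)$ and $\operatorname{ess\,sup}_Fa<0$ for each compact $F\subset M\setminus\overline D$;
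\item[(B)] $N=1$, $a\in L^1(M)$, and $a\not\equiv0$ on each component of $M\setminus\overline D$.
\end{itemize}}
\end{itemize}
Case (B) contains the hypothesis of \cite{BFS}. A \emph{$\lambda$-profile on $D_i$} is a function $\alpha\in H^1(M)\cap C(M)$ that vanishes outside $D_i$ and satisfies
\[
\alpha\not\equiv0,\qquad 0\le\alpha<1,\qquad L\alpha\le\lambda a^+g(\alpha)\ \text{ in }M.
\]
We set
\[
\lambda_i^*:=\inf\{\lambda>0:\text{there is a $\lambda$-profile on }D_i\},\qquad \lambda^*:=\max_i\lambda_i^*.
\]

\begin{theorem}\label{t1}
Assume $(a_*)$. Then $0<\lambda^*<\infty$, and for every $\lambda>\lambda^*$ there is $\mu^*(\lambda)$ such that $\Pb$ has at least $3^m-1$ clines for all $\mu>\mu^*(\lambda)$. If, for some $p>1$, the ratio $g(u)/u^p$ lies between two positive constants near $0$, one can take $\mu^*(\lambda)=C\lambda$ with $C$ independent of $\lambda$.

More precisely, let $\alpha_i$ be a $\lambda'$-profile on $D_i$, where $\lambda'<\lambda$. There is $r\in(0,\min_i\|\alpha_i\|_\infty)$ such that, for each $\mu>\mu^*(\lambda)$ and each non-zero string $\mathcal S\in\{0,1,2\}^m$, some cline $u>0$ satisfies, for all $i$:
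\begin{itemize}
\item $\max_{\overline{D_i}}u<r$, if $\mathcal S_i=0$;
\item $\max_{\overline{D_i}}u>r$, and $u<\alpha_i$ at some point, if $\mathcal S_i=1$;
\item $u>\alpha_i$, if $\mathcal S_i=2$.
\end{itemize}
\end{theorem}

Neither $(g_1)$ nor any subcriticality condition is needed. In Section~\ref{s71} we recover the statement of \cite{BFS}, including its coding by levels.

The next two theorems show that the thresholds and the count are optimal. They concern regular weights. Write $d:=\dist(\cdot,D)$.
\begin{itemize}
\item[$(a_{**})$] \emph{Condition $(a_*)$ holds in case (A), each $D_i$ is a smooth domain with $\partial D_i\cap\partial M=\emptyset$, and $a>0$ a.e.\ in $D$. For some $\gamma\ge0$ and $C>0$ we have $C^{-1}d^\gamma\le a^-\le Cd^\gamma$ in $M\setminus\overline D$.}
\end{itemize}
This includes step weights ($\gamma=0$) and smooth weights vanishing transversally in the interior of $M$ ($\gamma=1$).

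Let $m\ge2$ and $p>1$. Define $\kappa_i$ as the infimum of the $k>0$ for which there are an open set $U\supset\overline{D_i}$, with $\overline U\cap\overline{D_j}=\emptyset$ for $j\ne i$, and a positive $v\in H^1_{\rm loc}(U)\cap C(U)$ such that
\begin{equation}\label{blow}
Lv\ge(a^+-ka^-)v^p\ \text{ in }U,\qquad v\to+\infty\ \text{ at }\partial U.
\end{equation}
Put $\kappa:=\max_i\kappa_i$. Thresholds of this type occur in Garc\'ia-Meli\'an's study of large solutions \cite{GM}. The \emph{pattern} of a solution $u$ is the set $J(u)$ of indices $i$ such that the mean of $u$ over $D_i$ exceeds $1/2$.

\begin{theorem}\label{t2}
Assume $(a_{**})$, $m\ge2$, and that $g(u)/u^p$ has a finite positive limit at $0$ for some $p>1$. Then $0<\kappa_i<\infty$ for all $i$, and the following hold.
\begin{itemize}
\item[(i)] If $k>\kappa$, then for all large $\lambda$ and all $\mu\ge k\lambda$ there are at least $3^m-1$ clines. Each non-empty $J\subset\{1,\dots,m\}$ is the pattern of at least $2^{m-\#J}$ of them, and at least $2^m-1$ have empty pattern.
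\item[(ii)] If $k<\kappa_i$, then for all large $\lambda$ and all $\mu\le k\lambda$ no solution has pattern $\{1,\dots,m\}\setminus\{i\}$.
\end{itemize}
\end{theorem}

So the threshold in $\mu$ beyond which all patterns occur is $(\kappa+o(1))\lambda$. In particular, the genetic model $Lu=\lambda a\,g(u)$ has $3^m-1$ clines for all large $\lambda$ if $\kappa<1$, and it misses a pattern if $\kappa>1$. Part (ii) does not bound the total number of solutions, and we do not treat $k=\kappa$.

For fixed $\lambda$ and large $\mu$, the relevant limit problems are
\[
Lu=\lambda a\,g(u)\ \text{ in }D_i,\qquad u=0\ \text{ on }\partial D_i,\qquad 0\le u\le1,
\leqno{(\mathscr D_i)}
\]
with no flux on $D_i\cap\partial M$. Under $(a_{**})$ and $(g_1)$, $\lambda_i^*$ is the infimum of the $\lambda$ for which $(\mathscr D_i)$ has a positive solution (see Section~\ref{s5}). A solution is \emph{non-degenerate} if the linearized problem has only the zero solution.

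\begin{theorem}\label{t3}
Assume $(a_{**})$ and fix $\lambda>0$.
\begin{itemize}
\item[(i)] Suppose that $g(u)/(1-u)$ lies between two positive constants near $1$. If $\lambda<\lambda_i^*$, then all clines tend to $0$ uniformly on $\overline{D_i}$ as $\mu\to\infty$.
\item[(ii)] Let $g(u)=u^p(1-u)$ with $p>1$. If each $(\mathscr D_i)$ has $n_i<\infty$ positive solutions, all non-degenerate, then for large $\mu$ there are at most $\prod_i(n_i+1)-1$ clines.
\item[(iii)] Let $g$ be as in (ii), let $M$ be a circle, $b=0$, and $a$ constant on each patch. If $\lambda\notin\{\lambda_1^*,\dots,\lambda_m^*\}$, then for large $\mu$ there are exactly $3^{m(\lambda)}-1$ clines, where $m(\lambda):=\#\{i:\lambda_i^*<\lambda\}$.
\end{itemize}
\end{theorem}

Our last result extends \cite[Theorem~1.3]{BFS} to periodic media in any dimension.

\begin{theorem}\label{t4}
In the setting of Theorem~\ref{t1}, let $M=\mathbb R^N/\mathbb Z^N$ and suppose that each $\overline{D_i}$ has an evenly covered neighbourhood (this is automatic if $N=1$). Denote by $D_{i,\ell}$ and $\alpha_{i,\ell}$, $\ell\in\mathbb Z^N$, the lifts of the patches and profiles. Then $r$ and $\mu^*(\lambda)$ can be chosen so that, for $\mu>\mu^*(\lambda)$, every non-zero map $\mathcal S\colon\{1,\dots,m\}\times\mathbb Z^N\to\{0,1,2\}$ is realized, in the sense of Theorem~\ref{t1}, by a positive solution on $\mathbb R^N$. If $\mathcal S$ is $n\mathbb Z^N$-periodic, the solution can be taken $n\mathbb Z^N$-periodic.
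\end{theorem}

The existence proofs rest on an $m$-fold version of Amann's three-solution argument \cite{Am}. We combine it with the inclusion--exclusion of degrees used in \cite{BFZ,FZ}, applied here to order intervals. This reduces the count to the construction of $m$ subsolutions and $m+1$ supersolutions. The proof of Theorem~\ref{t2}(ii) uses a concave truncation in the spirit of \cite{BCMR}, followed by a convex change of unknown that forces blow-up.

Section~\ref{s2} contains the degree argument and the barriers. The four theorems are proved in Sections~\ref{s3}--\ref{s6}. Section~\ref{s7} compares them with \cite{BFS} and discusses the hypotheses.

\section{Degree setting and technical lemmas}\label{s2}

We extend $g$ by zero outside $[0,1]$. Differential inequalities on an open set $U\subset M$ are meant weakly, for functions in $H^1_{\rm loc}(U)\cap C(U)$ unless stated otherwise. Test functions need not vanish on $\partial M$, so the boundary condition is included. Let $q=\infty$ in case (A) and $q=1$ in case (B), and let $0\le V\in L^q$.

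Besides local elliptic estimates, we use the following standard facts; see \cite[Chapters 8--9]{GT} and \cite{DS}. Points of $\partial M$ are handled by reflection, and for $N=1$ the facts are elementary.
\begin{itemize}
\item[(E1)] If $U\ne M$, $w\in C(\overline U)$, $Lw+Vw\le0$ in $U$ and $w\le0$ on $\partial U$, then $w\le0$. If $V\not\equiv0$, then $(L+V)^{-1}\colon L^q(M)\to C(M)$ exists and is positive and compact.
\item[(E2)] (Weak Harnack inequality.) Let $U$ be connected, let $F,F'\subset U$ be compact and non-empty, and let $w\ge0$. If $Lw+Vw\ge-\epsilon$ in $U$ for a constant $\epsilon\ge0$, then $\int_Fw\le C(\min_{F'}w+\epsilon)$. This contains the strong maximum principle. If $Lw\ge f\ge0$ and $F\cap\partial M=\emptyset$, testing with a cut-off also gives $\int_Ff\le C\min_{F'}w$.
\item[(E3)] (Kato's inequality.) The minimum of two supersolutions is a supersolution, and the maximum of two subsolutions is a subsolution.
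\end{itemize}
Since $g(u)\le Cu$, (E2) shows that non-zero solutions are positive. Under $(g_1)$ it also shows that solutions other than $1$ are less than $1$. The only constant solutions are $0$ and $1$. For a closed set $Z$ of positive measure we put
\begin{equation}\label{eZ}
e_Z:=(L+\one_Z)^{-1}a^+\ge0,\qquad\text{so that }Le_Z=a^+\text{ in }M\setminus Z.
\end{equation}

\subsection{Degree on order intervals}

Let $0\le\alpha\le\beta\le1$ be a subsolution and a supersolution of $\Pb$. Put $Tu:=\max\{\alpha,\min\{u,\beta\}\}$ and
\[
\Phi_{\alpha,\beta}u:=(L+1)^{-1}\bigl((\lambda a^+-\mu a^-)g(Tu)+Tu\bigr),\qquad u\in C(M).
\]
This map is continuous and has relatively compact range, so $I-\Phi_{\alpha,\beta}$ has Leray--Schauder degree $1$ on large balls. A fixed point satisfies $(L+1)(u-\beta)\le0$ where $u>\beta$. Hence $u\le\beta$ by the maximum principle, and likewise $u\ge\alpha$. Thus the fixed points are exactly the solutions between $\alpha$ and $\beta$, and at least one exists.

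\begin{lemma}\label{ldeg}
Let $\beta_0$ be a supersolution with $0\le\beta_0\le1$, and let $\mathcal K$ be the set of solutions $u\le\beta_0$. For $i=1,\dots,m$ let $\alpha_i$ be a subsolution and $\beta_i$ a supersolution, both between $0$ and $\beta_0$. Assume:
\begin{itemize}
\item[$(H_1)$] $\alpha_j\le\beta_i$ if and only if $j\ne i$;
\item[$(H_2)$] if $u\in\mathcal K$ and $u\ge\alpha_i$, then $u>\alpha_i$ on $\overline{\{\alpha_i>0\}}$;
\item[$(H_3)$] if $u\in\mathcal K$ and $u\le\beta_i$, then $u<\beta_i$ on $\overline{\{\beta_i<\beta_0\}}$.
\end{itemize}
Then for each $\mathcal S\in\{0,1,2\}^m$ there is $u\in\mathcal K$ such that, for all $i$,
\[
u\le\beta_i\iff\mathcal S_i=0,\qquad u\ge\alpha_i\iff\mathcal S_i=2.
\]
If $\beta_0\not\equiv1$ and $\mathcal S\ne0$, this solution is a cline.
\end{lemma}

\begin{proof}
The set $\mathcal K$ is compact. For a relatively open and closed $\mathcal C\subset\mathcal K$, let $\ind\mathcal C$ be the degree of $I-\Phi_{0,\beta_0}$ on a small neighbourhood of $\mathcal C$. This set function is finitely additive, so it extends linearly to locally constant functions on $\mathcal K$. The sets
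\[
\mathcal A_i:=\{u\in\mathcal K:u\ge\alpha_i\},\qquad\mathcal B_i:=\{u\in\mathcal K:u\le\beta_i\}
\]
are open and closed in $\mathcal K$ by $(H_2)$ and $(H_3)$. By $(H_1)$, $\mathcal A_i\cap\mathcal B_i=\emptyset$.

Let $I,J$ be disjoint sets of indices, and put
\[
\alpha:=\max\{0,\alpha_j:j\in J\},\qquad\beta:=\min\{\beta_0,\beta_i:i\in I\}.
\]
By $(H_1)$ and (E3) they form an ordered pair of sub- and supersolutions. The solutions between them form the set $\mathcal C_{I,J}:=\mathcal K\cap\bigcap_{i\in I}\mathcal B_i\cap\bigcap_{j\in J}\mathcal A_j$. If $w$ is uniformly close to $\mathcal C_{I,J}$, it inherits the strict inequalities in $(H_2)$ and $(H_3)$. Its truncation between $0$ and $\beta_0$ then lies between $\alpha$ and $\beta$, and so equals its truncation between $\alpha$ and $\beta$. Therefore $\Phi_{0,\beta_0}=\Phi_{\alpha,\beta}$ near $\mathcal C_{I,J}$, and $\ind\mathcal C_{I,J}=1$.

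The solutions of type $\mathcal S$ have indicator function
\[
\prod_{\mathcal S_i=0}\one_{\mathcal B_i}\prod_{\mathcal S_i=2}\one_{\mathcal A_i}\prod_{\mathcal S_i=1}(1-\one_{\mathcal A_i}-\one_{\mathcal B_i}).
\]
Up to sign, each term of the expansion is some $\one_{\mathcal C_{I,J}}$. So this set has index $(1-1-1)^{\#\{i:\mathcal S_i=1\}}\ne0$, and it is not empty. Finally, $u\equiv0$ has type $(0,\dots,0)$, and $1\notin\mathcal K$ if $\beta_0\not\equiv1$.
\end{proof}

Since $g$ is only continuous, we obtain strict inequalities by moving the parameters.

\begin{lemma}\label{ltouch}
On an open set $U$, let $\underline u\le\overline u$ be a subsolution for $(\lambda_1,\mu_1)$ and a supersolution for $(\lambda_2,\mu_2)$, where $\lambda_1<\lambda_2$ and $\mu_1>\mu_2$. If $Z:=\{\underline u=\overline u\}$ is compact, $Z\ne M$, and $0<\underline u<1$ on $Z$, then $Z=\emptyset$.
\end{lemma}

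\begin{proof}
Near a point of $Z$ we have $\lambda_2g(\overline u)\ge\lambda_1g(\underline u)$ and $\mu_2g(\overline u)\le\mu_1g(\underline u)$, so $L(\overline u-\underline u)\ge0$. By (E2), $Z$ is open. As $M$ is connected, $Z$ is empty.
\end{proof}

A $\lambda'$-profile $\alpha_i$ is a subsolution for $(\lambda',\mu)$ whatever $\mu$ is, and a solution above it is positive. Lemma~\ref{ltouch} therefore gives
\begin{equation}\label{strict}
u\text{ solves }\Pb,\quad\lambda>\lambda',\quad u\ge\alpha_i\quad\Longrightarrow\quad u>\alpha_i.
\end{equation}

\subsection{A supersolution that isolates the patches}

Fix $p>1$ and set
\[
\omega(r):=r^{p-1}\min_{r\le s\le3/4}\frac{g(s)}{s^p},\qquad y(t):=(1-t_+^2)^{-2/(p-1)}\quad(t<1).
\]
The function $y$ is locally $C^{1,1}$, equals $1$ for $t\le0$, and blows up at $t=1$. Differentiation gives
\begin{equation}\label{y}
0\le y',\,y''\le C_p\,y^p.
\end{equation}

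In case (A), every open neighbourhood $W\ne M$ of $\overline D$ is called \emph{admissible}. In case (B), we remove a closed non-degenerate interval from each component $I$ of $M\setminus\overline D$. This interval must contain the endpoint of $M$ lying in $I$, if there is one, and we require $a\not\equiv0$ on each remaining piece of $I$. The complement $W$ of these intervals is called admissible.

\begin{lemma}\label{lfence}
For each admissible $W$ there is $C_W$ with the following property. If $0<r\le1/4$ and $\mu\,\omega(r)\ge C_W$, there is a function $\beta_0$, which is a supersolution for every $\lambda$, such that
\[
r\le\beta_0\le1,\qquad\beta_0=1\text{ on }\overline D,\qquad\beta_0=r\text{ on }M\setminus W.
\]
\end{lemma}

\begin{proof}
\emph{Case (A).} Take a smooth $\zeta$ with $\zeta=1$ on $\overline D$, $\zeta=0$ outside $W$ and $\partial_\nu\zeta=0$; an even cut-off on the double of $M$ will do. By Sard's theorem some interval $[t_0,t_1]\subset(0,1)$ consists of regular values. On $F:=\zeta^{-1}[t_0,t_1]$ we have, for a large constant $A$,
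\[
L(-e^{-A\zeta})=Ae^{-A\zeta}(L\zeta+A|\nabla\zeta|^2)\ge0.
\]
Replace $\zeta$ by an increasing affine function of $-e^{-A\zeta}$. We may then assume that $F=\{0\le\zeta\le1\}$, that $L\zeta\ge0$ on $F$, that $\zeta>1$ on $\overline D$, and that $\zeta<0$ outside $W$. Note that $a^-\ge c>0$ on $F$.

Let $h(t):=r\,y(4t)$ until this function reaches $3/4$, which happens at some $t<1/4$. Continue $h$ along its tangent line. By convexity the slope is at least $2$, so $h(1/2)>1$. By \eqref{y}, $0\le h''\le16C_p\,g(h)/\omega(r)$. Hence, on $\{\zeta<1\}$,
\[
Lh(\zeta)=h'L\zeta-h''|\nabla\zeta|^2\ge-\frac{C}{\omega(r)}\one_F\,g(h(\zeta))\ge-\mu a^-g(h(\zeta)),
\]
provided $\mu\,\omega(r)$ is large. Take $\beta_0:=\min\{1,h(\zeta)\}$.

\emph{Case (B).} It suffices to work on each piece $(x_0,x_1)$ of $W\setminus\overline D$, say with $x_1\in\overline D$. A change of variable reduces us to $L=-d^2/dx^2$. Choose a Lebesgue point $\bar x$ of $a^-$ in this piece with $a^-(\bar x)>0$. For a small $\delta>0$ we have $[\bar x-\delta,\bar x+\delta]\subset(x_0,x_1)$, and the points $t_n:=\bar x-2^{-n}\delta$ satisfy
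\[
\int_{t_n}^{t_{n+1}}(t_{n+1}-x)\,a^-(x)\,dx\ge c\,4^{-n}\qquad(n\ge0).
\]
Put $\eta:=\mu\,\omega(r)r^{1-p}$, so that $\eta s^p\le\mu g(s)$ on $[r,3/4]$. Let $z=r$ up to $t_0$. From there let $z$ solve $z''=\eta a^-z^p$ with $z'(t_0)=0$, until it reaches $3/4$. As long as it has not done so, $z(t_{n+1})\ge c\,\eta\,4^{-n}z(t_n)^p$. If $c\,\mu\,\omega(r)\ge A:=4^{1/(p-1)}$, induction gives $z(t_n)\ge A^nr$. So $z$ reaches $3/4$ before $\bar x$, with slope at least $1/(2\delta)$. Continue $z$ along its tangent line, which reaches $1$ before $x_1$, and take $\beta_0:=\min\{1,z\}$.
\end{proof}

\subsection{Subsolutions in the patches}

Fix $\rho\in(0,1)$. Choose an open ball $B_i$ with $\overline{B_i}\subset D_i\setminus\partial M$, and a closed ball $B_i'\subset B_i$ on which $a\not\equiv0$. Let $\varphi_i$ solve $L\varphi_i=\Lambda_i\,a\,\one_{B_i'}$ in $B_i$ and vanish outside $B_i$, where $\Lambda_i>0$ is chosen so that $\max\varphi_i=\rho$. Put $c_i:=\min_{B_i'}\varphi_i>0$. Then $\varphi_i$ is a $\lambda$-profile as soon as $\lambda\min_{[c_i,\rho]}g\ge\Lambda_i$. In particular $\lambda_i^*<\infty$.

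\begin{lemma}\label{lign}
Let $0<s\le c_i$ and suppose that
\begin{equation}\label{ign}
\lambda\min_{[t,\rho]}g\ge2\Lambda_it/c_i\qquad\text{for all }t\in[s,c_i].
\end{equation}
Then, whatever $\mu$ is, every solution with $u\ge s$ on $B_i'$ satisfies $u\ge\varphi_i$.
\end{lemma}

\begin{proof}
Suppose that $u\ge t$ on $B_i'$ for some $t\in[s,c_i]$, and let $\theta:=\min\{1,2t/c_i\}$. On $B_i'\cap\{u<\theta\varphi_i\}$ we have $t\le u\le\rho$. So \eqref{ign} gives $Lu\ge L(\theta\varphi_i)$ in $\{u<\theta\varphi_i\}$, and $u\ge\theta\varphi_i$ by (E1). Either $\theta=1$, or $u\ge2t$ on $B_i'$ with $2t<c_i$ and we repeat the step.
\end{proof}

For fixed $s$, condition \eqref{ign} holds for all large $\lambda$. If $g(u)\ge cu^p$ near $0$, it holds with $s=C\lambda^{-1/(p-1)}$ for all large $\lambda$.

\begin{lemma}\label{lpat}
Assume $(a_{**})$. For all large $\lambda$ and all $\mu$, a solution $u$ satisfies $i\in J(u)$ if and only if $u\ge\varphi_i$.
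\end{lemma}

\begin{proof}
Let $u_n$ be solutions with $\lambda_n\to\infty$. If $u_n\not\ge\varphi_i$, then $\min_{B_i'}u_n\to0$ by Lemma~\ref{lign}. By (E2), the mean of $u_n$ over $D_i$ tends to $0$. If $u_n\ge\varphi_i$, then (E2) gives $u_n\ge c_F>0$ and $\lambda_n\int_Fa\,g(u_n)\le C_F$ on each compact $F\subset D_i\setminus\partial M$. Since $a>0$ a.e.\ in $D_i$, we get $u_n\to1$ in measure there, and the mean tends to $1$.
\end{proof}

\section{High multiplicity of solutions}\label{s3}

\begin{proof}[Proof of Theorem~\ref{t1}]
Choose an admissible set $W=U_1\cup\dots\cup U_m$, where the open sets $U_i\supset\overline{D_i}$ have disjoint closures and $\overline W\ne M$. Let $e:=e_{M\setminus W}$, as in \eqref{eZ}, and $E:=\max e$.

Comparison with $e$ in $U_i$ shows that a $\lambda$-profile $\alpha$ satisfies $\|\alpha\|_\infty\le\lambda E\|\alpha\|_\infty\sup_sg(s)/s$. Hence $\lambda_i^*>0$. We have already seen that $\lambda_i^*<\infty$.

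Fix $\lambda>\lambda'$ and the profiles $\alpha_i$. By $(g_0)$ we can choose $r\in(0,1]$ with
\begin{equation}\label{r}
4\lambda E\,g(s)\le s\qquad\text{for }0\le s\le r.
\end{equation}
Let $w$ be a subsolution with $w\le\tau$ on $\partial U_i$ and $w\le s\le r$ on $\overline{D_i}$. Then $Lw\le\frac{s}{4E}a^+$ in $U_i$, and (E1) gives
\begin{equation}\label{small}
w\le\tau+\frac{s}{4E}\,e\qquad\text{in }\overline{U_i}.
\end{equation}
If $s:=\|\alpha_i\|_\infty$ were at most $r$, then \eqref{small} with $\tau=0$ would give $s\le s/4$. So $\|\alpha_i\|_\infty>r$.

Define
\[
\mu^*(\lambda):=C_W/\omega(r/4),
\]
with $p=2$ if no exponent is given. For $\mu>\mu^*(\lambda)$, let $\beta_0$ be the supersolution of Lemma~\ref{lfence} at level $r/4$. The function $\bar\beta:=\frac r2(1+e/E)$ takes values in $[r/2,r]$, and it is a supersolution in $W$ by \eqref{r}. Put
\[
\beta_i:=\min\{\beta_0,\bar\beta\}\ \text{ in }U_i,\qquad\beta_i:=\beta_0\ \text{ elsewhere}.
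\]
Near $\partial U_i$ we have $\beta_0<\bar\beta$, so $\beta_i$ is a supersolution on $M$.

We check the hypotheses of Lemma~\ref{ldeg}. Condition $(H_1)$ holds because $\beta_i=1$ on $D_j$ for $j\ne i$, while $\beta_i\le r$ on $D_i$. Condition $(H_2)$ follows from \eqref{strict}. For $u\in\mathcal K$, estimate \eqref{small} with $\tau=r/4$ and $s=r$ gives
\begin{equation}\label{gap}
\max_{\overline{D_i}}u\le r\quad\Longrightarrow\quad u\le\bar\beta/2\le r/2\ \text{ in }\overline{U_i}.
\end{equation}
This proves $(H_3)$. It also shows that, for $u\in\mathcal K$, the three conditions $u\le\beta_i$, $\max_{\overline{D_i}}u\le r$ and $\max_{\overline{D_i}}u\le r/2$ are equivalent. Lemma~\ref{ldeg} and \eqref{strict} now give the required clines.

Finally, suppose that $g(u)/u^p$ lies between two positive constants near $0$. Then \eqref{r} holds with $r=c\lambda^{-1/(p-1)}$ for all $\lambda>\lambda^*$, and $\omega(r/4)\ge c'r^{p-1}$. Hence $\mu^*(\lambda)\le C\lambda$.
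\end{proof}

For arbitrary $\lambda$, the same proof can be run using only the indices with $\lambda_i^*<\lambda$. It gives
\begin{equation}\label{partial}
\text{at least }3^{m(\lambda)}-1\text{ clines for large }\mu.
\end{equation}

\section{The sharp threshold for $\mu$}\label{s4}

In this section we prove Theorem~\ref{t2}. After multiplying $\lambda$ and $\mu$ by the same constant, we may assume that $g(u)/u^p\to1$. Then $g(u)\le Cu^p$ on $[0,1]$, and $\omega(r)\ge cr^{p-1}$. By Lemma~\ref{lpat}, patterns can be read from the inequalities $u\ge\varphi_i$.

\subsection{Existence above the threshold}

Let $k>\kappa$. Choose $\theta>1$ with $k':=k\theta^{-4}>\kappa$, and pairs $(U_i,v_i)$ satisfying \eqref{blow} with $k'$. Put $\varepsilon:=(\theta^2\lambda)^{-1/(p-1)}$. For small $s$ we have $\theta^{-1}s^p\le g(s)\le\theta s^p$. So, wherever $\varepsilon v_i$ is small and for all $\mu\ge k\lambda$,
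\begin{equation}\label{sup}
L(\varepsilon v_i)\ge\theta^2\lambda(a^+-k'a^-)(\varepsilon v_i)^p\ge(\theta\lambda a^+-\theta^{-1}\mu a^-)\,g(\varepsilon v_i).
\end{equation}

Choose an admissible $W$ whose closure misses every $\partial U_i$. Fix $A$, independent of $\lambda$, so large that $k\lambda\,\omega(A\varepsilon)\ge C_W$ for all large $\lambda$. Let $\beta_0$ be given by Lemma~\ref{lfence} at level $A\varepsilon$, and put
\[
\beta_i:=\min\{\beta_0,\varepsilon v_i\}\ \text{ in }U_i,\qquad\beta_i:=\beta_0\ \text{ elsewhere}.
\]
The set $Z_i:=\{x\in U_i:\varepsilon v_i\le\beta_0\}$ lies in $\{v_i\le A\}\cup(\overline W\cap U_i)$. The latter is a compact subset of $U_i$ that does not depend on $\lambda$ or $\mu$. Hence, for large $\lambda$, \eqref{sup} holds near $Z_i$, and $\beta_i$ is a supersolution.

We apply Lemma~\ref{ldeg} with $\alpha_i=\varphi_i$. Condition $(H_1)$ holds because $\beta_i=1$ on $D_j$ for $j\ne i$ and $\beta_i=O(\varepsilon)$ on $D_i$. Condition $(H_2)$ is \eqref{strict}. If a solution satisfies $u\le\beta_i$, it can touch $\varepsilon v_i$ only in $Z_i$. By \eqref{sup} and Lemma~\ref{ltouch} it does not, which gives $(H_3)$. The solution of type $\mathcal S$ has pattern $\{i:\mathcal S_i=2\}$, and (i) follows.

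\subsection{Non-existence below the threshold}

Let $k<k'<\kappa_i$, where $\kappa_i=\infty$ is allowed for the moment. Suppose that there are solutions $u_n$ with $\lambda_n\to\infty$ and $\mu_n\le k\lambda_n$ such that
\begin{equation}\label{pattern}
u_n\ge\varphi_j\quad(j\ne i),\qquad u_n\not\ge\varphi_i.
\end{equation}
We shall construct a solution of \eqref{blow} with $k'$, which is a contradiction. Put $\varepsilon_n:=\lambda_n^{-1/(p-1)}$.

\smallskip\noindent\emph{Step 1. Rescaling.}
Each $u_n$ is a supersolution for $(\lambda_n,k\lambda_n)$. Let $W_l$ be admissible sets shrinking to $\overline D$. For each $l$ there is $A_l$ such that, for large $n$, Lemma~\ref{lfence} gives a supersolution $\beta_{n,l}$ for $\mu=k\lambda_n$ that equals $A_l\varepsilon_n$ outside $W_l$. Let $l_n\to\infty$ slowly. Replace $u_n$ by a solution for $(\lambda_n,k\lambda_n)$ lying between $\max_{j\ne i}\varphi_j$ and $\min\{u_n,\beta_{n,1},\dots,\beta_{n,l_n}\}$. This preserves \eqref{pattern}.

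The functions $v_n:=u_n/\varepsilon_n$ are now bounded on compact subsets of $M\setminus\overline D$, and
\[
Lv_n=(a^+-ka^-)g_n(v_n),\qquad g_n(s):=\varepsilon_n^{-p}g(\varepsilon_ns)\le Cs^p.
\]
Moreover $g_n(s)\to s^p$ locally uniformly. Along a subsequence, $v_n\to v$ in $C^1_{\rm loc}(M\setminus\overline D)$, where $Lv=-ka^-v^p$. Lemma~\ref{lign} gives $\min_{B_i'}v_n\le C$. By (E2), $v_n$ is bounded in $L^1_{\rm loc}(D_i)$.

\smallskip\noindent\emph{Step 2. Behaviour near the other patches.}
Let $Q:=\bigcup_{j\ne i}\overline{D_j}$, and let $\varrho$ be the signed distance from $\partial Q$, positive outside $Q$. Take $d_0>0$ so small that the collar $\{|\varrho|\le2d_0\}$ misses $\partial M$ and $\overline{D_i}$, that $\varrho$ is smooth there, and that $\varrho=d$ on its outer half. Put $\sigma:=(2+\gamma)/(p-1)$. The Keller--Osserman estimate \cite{Ke,Os}, applied on balls of radius $\varrho/2$, gives $v\le C\varrho^{-\sigma}$ for $0<\varrho\le d_0$.

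For a lower bound, fix a small $t>0$. On $G_t:=\{-t<\varrho<d_0-2t\}$ consider
\[
z:=\eta\bigl((\varrho+2t)^{-\sigma}-d_0^{-\sigma}\bigr).
\]
If $d_0$ is small, then $Lz\le-\eta\sigma(\varrho+2t)^{-\sigma-2}$. Also $a^-z^p\le C\eta^p(\varrho+2t)^{-\sigma-2}$, because $\sigma p-\gamma=\sigma+2$. So, for a small $\eta$ independent of $t$,
\[
Lz+Cka^-z^p\le0\le Lv_n+Cka^-v_n^p\qquad\text{in }G_t.
\]
By \eqref{pattern} and (E2), $v_n\to\infty$ uniformly on $\{\varrho=-t\}$. On the other part of $\partial G_t$ we have $z=0$. Hence $v_n\ge z$ for large $n$. Let $n\to\infty$, then $t\to0$, and decrease $d_0$. We obtain
\[
c\varrho^{-\sigma}\le v\le C\varrho^{-\sigma}\qquad\text{for }0<\varrho\le d_0.
\]
Scaled gradient estimates give $|\nabla v|\le C\varrho^{-\sigma-1}$. Since $\gamma-\sigma(p+1)=-2\sigma-2$, it follows that
\begin{equation}\label{grad}
|\nabla v|^2\le C_1a^-v^{p+1}\qquad\text{in }G:=\{0<\varrho<d_0\}.
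\end{equation}

\smallskip\noindent\emph{Step 3. A bounded supersolution.}
For $\delta>0$ let $h(s):=s(1+\delta s^{p-1})^{-1/(p-1)}$. This function is increasing and concave, $h'(s)=(h(s)/s)^p$, and $\sup h=\delta^{-1/(p-1)}$. So $H_n:=h(v_n)$ satisfies
\[
LH_n\ge(a^+-ka^-)\,h'(v_n)\,g_n(v_n),
\]
and the right-hand side is uniformly bounded. Testing with $\sup h-H_n$ shows that $H_n$ is bounded in $H^1(M)$. A subsequence converges weakly and a.e.\ to some $H$. By Step~1 and Fatou's lemma, $v_n=h^{-1}(H_n)$ has a finite limit a.e.\ in $M\setminus Q$. Dominated convergence gives
\begin{equation}\label{H}
LH\ge(a^+-ka^-)H^p\qquad\text{in }M\setminus Q.
\end{equation}
In $G$ we have $H=h(v)\le v$, and $H\to\delta^{-1/(p-1)}$ as $\varrho\to0$. By \eqref{grad},
\begin{equation}\label{gradH}
|\nabla H|^2\le C_1a^-H^{2p}v^{1-p}\le C_1a^-H^{p+1}\qquad\text{in }G.
\end{equation}

We may assume that $H$ is continuous and positive in $M\setminus Q$. Indeed, monotone iteration from $H$ in $\{\varrho>d_0\}$ gives a solution of the equation in \eqref{H} that lies between $0$ and $H$ and agrees with $H$ on $\{\varrho=d_0\}$. It is continuous, and positive by (E2). Replacing $H$ by it in $\{\varrho>d_0\}$ is the usual Perron modification. This preserves \eqref{H} and changes nothing in $G$.

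\smallskip\noindent\emph{Step 4. Forcing blow-up.}
Let $s_0:=1+\max_{\{\varrho=d_0\}}v$. For $\vartheta\in(0,1)$ put
\[
Y(t):=y(\vartheta t),\qquad\Psi(s):=s\,Y\bigl(\log(s/s_0)\bigr).
\]
Then $\Psi(s)=s$ for $s\le s_0$, and $\Psi$ blows up at $s_1:=s_0e^{1/\vartheta}$. We have $\Psi'=Y+Y'$ and $s\Psi''=Y'+Y''$. By \eqref{y}, $0\le Y',Y''\le C_p\vartheta Y^p$, and clearly $Y\le Y^p$. In $G\cap\{H<s_1\}$, \eqref{H} and \eqref{gradH} therefore give
\[
L\Psi(H)\ge-a^-H^p\bigl(k(Y+Y')+C_1(Y'+Y'')\bigr)\ge-(k+C\vartheta)\,a^-\Psi(H)^p,
\]
where $C$ does not depend on $\delta$.

Fix $\vartheta$ with $k+C\vartheta\le k'$, and then $\delta$ with $\delta^{-1/(p-1)}>s_1$. Let
\[
U:=\{\varrho\ge d_0\}\cup(G\cap\{H<s_1\}).
\]
This set is open, it contains $\overline{D_i}$, and its closure misses $Q$. Define $\tilde v:=H$ on $\{\varrho\ge d_0\}$ and $\tilde v:=\Psi(H)$ on the rest of $U$. Near $\{\varrho=d_0\}$ we have $H<s_0$, so the two formulas agree there. Thus $(U,\tilde v)$ satisfies \eqref{blow} with $k'<\kappa_i$. This contradiction proves (ii).

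\subsection{The constants $\kappa_i$ are finite and positive}

By Theorem~\ref{t1} and Lemma~\ref{lpat}, every pattern occurs for $\mu=2C\lambda$ and large $\lambda$. Part (ii) then gives $\kappa_i\le2C$.

Now let $(U,v)$ satisfy \eqref{blow}, and put $\tau:=(k\|a\|_\infty)^{-1/(p-1)}$. Let $z:=\min\{v,\tau\}$ in $U$ and $z:=\tau$ elsewhere. Then $Lz+z\ge0$ in $M$, and $z=\tau$ on $D_j$ for $j\ne i$. By (E2), $t:=\min_{B_i'}v\ge c\tau$, with $c$ independent of $k$ and $U$. On the other hand, $Lv\ge t^pa\one_{B_i'}$ in $B_i$. So $v\ge t^p\varphi_i/\Lambda_i$ there, and $t^{p-1}\le\Lambda_i/c_i$. This bounds $\tau$ from above, and hence $k$ from below. Theorem~\ref{t2} is proved.\qed

\section{The sharp threshold for $\lambda$ and exact multiplicity}\label{s5}

Assume $(a_{**})$ and $(g_1)$. A positive solution of $(\mathscr D_i)$ is less than $1$ by (E2), so its extension by zero is a $\lambda$-profile. Conversely, $(\mathscr D_i)$ has a solution between any $\lambda$-profile and the constant $1$. This justifies the description of $\lambda_i^*$ given in the introduction.

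\begin{lemma}\label{llim}
Let $a$ and $g$ be as in Theorem~\ref{t3}(i). Fix $\lambda$, and let $u_n$ be clines with $\mu_n\to\infty$. Then a subsequence converges uniformly to a function $u_*$ that vanishes outside $D$ and solves each $(\mathscr D_i)$, possibly trivially.
\end{lemma}

\begin{proof}
Let $w_n:=1-u_n>0$, and let $F$ be a closed ball in $M\setminus(\overline D\cup\partial M)$. Outside $\overline D$ we have $Lw_n=\mu_na^-g(u_n)\ge0$. For $\delta>0$ there is $c_\delta>0$ with $g(u)\ge c_\delta(1-u)$ on $[\delta,1]$. By (E2),
\[
c\,c_\delta\,\mu_n\,|F\cap\{u_n>\delta\}|\min_Fw_n\le\int_F\mu_na^-g(u_n)\le C\min_Fw_n.
\]
So $u_n\to0$ in measure outside $\overline D$. Since $Lu_n\le0$ there, the local boundedness estimate for subsolutions makes the convergence locally uniform.

For small $t>0$, let $e_t$ solve $Le_t=a^+$ in $\{d<t\}$ with $e_t=0$ on $\{d=t\}$. These domains are uniformly smooth, so $e_t\le C(t+\dist(\cdot,M\setminus D))$. By (E1), $u_n\le\max_{\{d=t\}}u_n+\lambda\|g\|_\infty e_t$ in $\{d<t\}$. As $t$ is arbitrary,
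\[
u_n\le C\dist(\cdot,M\setminus D)+o(1)\qquad\text{uniformly on }M.
\]
Together with interior estimates in $D$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(i) If $\lambda<\lambda_i^*$, then $(\mathscr D_i)$ has only the zero solution, and Lemma~\ref{llim} applies.

(ii) There are $\prod_i(n_i+1)$ possible limits $u_*$. It suffices to show that clines cannot converge to $0$, and that two different clines cannot converge to the same limit.

Suppose that $u_n\to0$, and put $z_n:=u_n/\|u_n\|_\infty$. Then $L(1-z_n)\ge-o(1)$ and $\min(1-z_n)=0$. By (E2), $z_n\to1$ in $L^1(M)$. Let $\psi>0$ span the kernel of the adjoint of $L$; it exists by the Krein--Rutman theorem. Testing the equation with $\psi$ gives
\[
\lambda\int_Ma^+z_n^p(1-u_n)\psi=\mu_n\int_Ma^-z_n^p(1-u_n)\psi.
\]
The left-hand side is bounded and the right-hand side tends to infinity, a contradiction.

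Next suppose that $u_n\ne\tilde u_n$ are clines for $\mu_n$, both converging to $u_*\not\equiv0$. Then $w_n:=(u_n-\tilde u_n)/\|u_n-\tilde u_n\|_\infty$ satisfies
\[
Lw_n=(\lambda a^+-\mu_na^-)\xi_nw_n,\qquad\xi_n:=\int_0^1g'\bigl(su_n+(1-s)\tilde u_n\bigr)\,ds,
\]
and $\xi_n\to g'(u_*)$ uniformly. Fix a closed ball $Z$ on which $u_*>0$. Let $t>0$ be so small that $t<\min_Zu_*$ and $g$ is convex on $[0,2t]$. For large $n$, convexity gives
\[
g(u_n)/u_n\le\xi_n\le p(2t)^{p-1}\qquad\text{in }G:=\{u_*<t\}.
\]
The first inequality implies $(L+\mu_na^-\xi_n)u_n\ge0$ in $G$. So $z:=\pm w_n-2u_n/t$ satisfies
\[
(L+\mu_na^-\xi_n)z\le\lambda p(2t)^{p-1}a^+\ \text{ in }G,\qquad z\le0\ \text{ on }\partial G.
\]
Comparison with a multiple of $e_Z$ yields
\[
|w_n|\le2u_n/t+Ct^{p-1}\qquad\text{in }G,
\]
with $C$ independent of $t$ and $n$. In particular $|w_n|\le2t+Ct^{p-1}+o(1)$ on $\{u_*\le t^2\}$.

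Now $t$ is arbitrarily small, and interior estimates apply in $\{u_*>0\}$, which is a union of patches. Hence a subsequence of $w_n$ converges uniformly to some $w$ with $\|w\|_\infty=1$. This limit vanishes where $u_*=0$, and it solves $Lw=\lambda a\,g'(u_*)w$ in the patches where $u_*>0$. This contradicts non-degeneracy.

(iii) Let $a=a_i$ on $D_i$. We use the classical time map (cf.\ \cite{SW}). Positive solutions of $(\mathscr D_i)$ are symmetric about the midpoint of $D_i$. They correspond, through their maximum $s\in(0,1)$, to the roots of $\Theta(s)=\frac12|D_i|\sqrt{\lambda a_i}$, where
\[
\Theta(s):=s^{-(p-1)/2}\int_0^1\left(\frac{2(1-t^{p+1})}{p+1}-\frac{2s(1-t^{p+2})}{p+2}\right)^{-1/2}dt.
\]
For each $t$, the product of $s^{-(p-1)/2}$ and the integrand has a strictly convex logarithm as a function of $s$. Hence $\Theta''>0$. Also $\Theta\to\infty$ at $0$ and at $1$. So there is no root if $\lambda<\lambda_i^*$, and there are exactly two, both with $\Theta'\ne0$, if $\lambda>\lambda_i^*$.

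Let $u(x,s)$ be the solution with maximum $s$ at the midpoint $x=0$. The solutions of the linearized equation are spanned by the odd function $\partial_xu$ and the even function $\partial_su$. At the right endpoint, $\partial_xu\ne0$ and $\partial_su=-\partial_xu\,\Theta'(s)/\sqrt{\lambda a_i}\ne0$. So no non-trivial combination vanishes at both endpoints, and the two solutions are non-degenerate. The claim follows from (ii) and \eqref{partial}.
\end{proof}

\section{Entire solutions and symbolic dynamics}\label{s6}

\begin{proof}[Proof of Theorem~\ref{t4}]
In Section~\ref{s3}, choose each $\overline{U_i}$ inside an evenly covered open set. The lifts of $e$, $\beta_0$ and $\alpha_i$ to $\mathbb R^N/n\mathbb Z^N$ satisfy the same inequalities as before. So that proof applies to the $mn^N$ patches of this torus, with the same $r$ and $\mu^*(\lambda)$. This settles the periodic case.

For a general $\mathcal S$, take periodic maps that agree with $\mathcal S$ on larger and larger boxes, and let $u_n$ be the corresponding solutions. A subsequence converges locally uniformly to a solution $u$ on $\mathbb R^N$ that lies below the lift of $\beta_0$. It is non-zero because $\mathcal S\ne0$, and hence it is positive. The proofs of \eqref{strict} and \eqref{gap} are local, so both apply to $u$.

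If $\mathcal S_{i,\ell}=0$, then $u\le r/2$ on $D_{i,\ell}$. If $\mathcal S_{i,\ell}=2$, then $u\ge\alpha_{i,\ell}$, and the inequality is strict by \eqref{strict}. If $\mathcal S_{i,\ell}=1$, then $\max_{\overline{D_{i,\ell}}}u\ge r$, and equality is excluded by \eqref{gap}. In this case we also have $u\le\alpha_{i,\ell}$ at some point, so $u\ge\alpha_{i,\ell}$ is excluded by \eqref{strict}.
\end{proof}

\section{Related results and remarks}\label{s7}

\subsection{Coding by levels in dimension one}\label{s71}

Let $M$ be a circle and fix $\rho_0\in(0,1)$. Take $\alpha_i=\varphi_i$ with $\rho>\rho_0$, and take $r<\rho_0$. After a change of variable, solutions are concave on $D_i$. Hence $\min_{B_i'}u\ge c\max_{\overline{D_i}}u$ for a fixed $c>0$. By Lemma~\ref{lign}, for large $\lambda$ the inequality $\max_{\overline{D_i}}u\ge\rho_0$ forces $u\ge\varphi_i$. So the symbols $0,1,2$ of Theorem~\ref{t1} place $\max_{\overline{D_i}}u$ in $(0,r)$, $(r,\rho_0)$ and $(\rho_0,1]$ respectively.

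If $(g_1)$ holds, then $(L+C\lambda a^+)(1-u)\ge0$ in $M$, and $1-u\ge3/4$ outside $W$. By (E2), $u<R$ for some $R<1$ independent of $\mu$. This is the full statement of \cite[Theorem~1.2]{BFS}.

\subsection{A negative mean does not suffice}

For $b=0$ and large $\lambda=\mu$, the condition $\int a<0$ gives two clines in the setting of \cite{LNS}. It does not give all patterns. On a circle with $m\ge3$, the constant $\kappa_1$ depends only on the weight in $D_1$ and in the two adjacent gaps. Multiplying $a^-$ by $t$ divides $\kappa_1$ by $t$, so we can arrange that $\kappa_1>1$. Enlarging $a^-$ in a third gap then makes $\int a<0$ without changing $\kappa_1$, and Theorem~\ref{t2}(ii) applies.

\subsection{The behaviour of $g$ at zero}

Under $(g_0)$ alone there is no universal bound on the growth of $\mu^*(\lambda)$. Assume $(a_{**})$ and $m\ge2$, and let $F$ be any positive increasing function.

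If $g(u)\le u$, every solution satisfies $Lu+\mu\|a\|_\infty u\ge0$. By (E2), the conditions $u\ge\varphi_1$ and $\mu\le F(\lambda)$ imply $u\ge s_\lambda>0$ on $M$. Here $s_\lambda$ does not depend on $g$, and we may take it non-increasing in $\lambda$ and at most $\min_ic_i$. Choose $g(u)=u\,\epsilon(u)$ on $[0,\rho]$, where $\epsilon\le1$ is continuous and increasing, $\epsilon(0)=0$, and $\lambda\,\epsilon(s_\lambda)\to\infty$. Then \eqref{ign} holds with $s=s_\lambda$ for large $\lambda$. So, for large $\lambda$ and $\mu\le F(\lambda)$, a pattern that contains $1$ contains every index.

\end{document}
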